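\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\title{List edge-colouring hypergraphs beyond the nibble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahn proved in 1996 that a linear $k$-uniform hypergraph of maximum degree $\Delta$ has list chromatic index $(1+o(1))\Delta$. In 2000, Molloy and Reed bounded the error term by $O(\Delta^{1-1/k}\ln^4\Delta)$. We double the saving in the exponent: for $k\ge4$ and hypergraphs on $n$ vertices, the error term is $O(\Delta^{1-2/k}\ln^2\Delta+\sqrt{\Delta\ln n})$. The result extends to local list sizes and to small codegrees. It follows from a theorem on the matching polytope, independent of $n$, which we prove by entropy and Stein's method. We also show that the error term cannot be constant, as it is in Vizing's theorem: if $k\geq 4$ is a prime power, it can be $\Omega(\ln^{k-3}\Delta)$.
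\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a $k$-uniform hypergraph, always finite and without repeated edges. It is \emph{linear} if any two edges share at most one vertex. Given a list $L(e)$ of colours for each edge, an \emph{$L$-edge-colouring} selects a colour from each list so that intersecting edges get different colours. The \emph{list chromatic index} $\chi'_\ell(H)$ is the least list size for which this is always possible. Writing $\Delta$ for the maximum degree, and $\chi'_f$ and $\chi'$ for the fractional and the ordinary chromatic index, we have $\Delta\le\chi'_f\le\chi'\le\chi'_\ell$.

For graphs, Vizing's theorem gives $\chi'\le\Delta+1$, and the List Colouring Conjecture predicts that $\chi'_\ell=\chi'$. For linear hypergraphs, Pippenger and Spencer~\cite{PS} proved that $\chi'=(1+o(1))\Delta$, and Kahn~\cite{K96} extended this to $\chi'_\ell$. The size of the error term is a basic open problem. Molloy and Reed~\cite{MR} obtained the following bound. Here and throughout, implicit constants depend only on $k$.

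\begin{theorem}[Molloy and Reed]\label{thm:MR}
A linear $k$-uniform hypergraph of maximum degree $\Delta$ satisfies $\chi'_\ell\le\Delta+O(\Delta^{1-1/k}\ln^4\Delta)$.
\end{theorem}

All of these hypergraph results use the nibble method. Gould and Kelly~\cite{GK} recently gave what they believe to be its optimal form, and for linear hypergraphs they recover the exponent $1-1/k$. For the ordinary chromatic index, Kang, K\"uhn, Methuku, and Osthus~\cite{KKMO} combined the nibble with augmenting structures. They lowered the exponent by $\Theta(k^{-3})$ for hypergraphs on $n$ vertices with $\Delta\ge\exp(\ln^\mu n)$, where $\mu>0$ is fixed. Our main result lowers it by $1/k$, and applies to lists.

\begin{theorem}\label{thm:main}
Let $k\ge4$. A linear $k$-uniform hypergraph with $n$ vertices and maximum degree $\Delta\ge2$ satisfies
\[
\chi'_\ell\le\Delta+O\left(\Delta^{1-2/k}\ln^2\Delta+\sqrt{\Delta\ln n}\right).
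\]
\end{theorem}

Unlike Theorem~\ref{thm:MR}, this bound involves $n$. It improves on Theorem~\ref{thm:MR} for all $n\le\exp(\Delta^{1-2/k})$, and its first error term dominates for all $n\le\exp(\Delta^{1-4/k}\ln^4\Delta)$.

\subsection{Local list sizes}

Bonamy, Delcourt, Lang, and Postle~\cite{BDLP} proved a version of Kahn's theorem in which $|L(e)|$ depends only on the degrees of the vertices of $e$. They asked whether error terms like those of Molloy and Reed can be obtained in this setting. We prove Theorem~\ref{thm:main} in such a local form. Call $d\colon E\to(0,\infty)$ \emph{$\alpha$-admissible} if, for all distinct vertices $u,v$,
\[
\sum_{e\ni v}\frac1{d(e)}\le1\qquad\text{and}\qquad\sum_{e\ni u,v}\frac1{d(e)}\le\alpha .
\]
For hypergraphs on $n$ vertices, put $\eps(\alpha)=\alpha^{2/k}\ln^2(1/\alpha)+\sqrt{\alpha\ln n}$.

\begin{theorem}\label{thm:local}
For every $k\ge4$ there is $C$ with the following property. Let $H$ be a $k$-uniform hypergraph on $n$ vertices, let $0<\alpha\le1/2$, and let $d$ be $\alpha$-admissible. If $|L(e)|\ge(1+C\eps(\alpha))\,d(e)$ for every edge $e$, then $H$ has an $L$-edge-colouring.
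\end{theorem}

Theorem~\ref{thm:main} is the case $d\equiv\Delta$ and $\alpha=1/\Delta$. If $H$ is linear with minimum degree $d_0\ge2$, we may take $d(e)=\max_{v\in e}\deg(v)$ and $\alpha=1/d_0$. Theorem~\ref{thm:local} also covers hypergraphs whose codegrees are at most $\alpha\Delta$.

\subsection{The matching polytope}

The \emph{matching polytope} $\MP(H)$ is the convex hull of the characteristic vectors of the matchings of $H$. For $x\in[0,\infty)^E$, we call $x(v)=\sum_{e\ni v}x_e$ the \emph{load} of $v$, and $\sum_{e\ni u,v}x_e$ the \emph{codegree} of two distinct vertices $u,v$. We write $x(A)=\sum_{e\in A}x_e$ for $A\subseteq E$, and $|x|=x(E)$. Our main technical result is the following.

\begin{theorem}\label{thm:polytope}
For every $k\ge4$ there is $C$ with the following property. Let $0<\alpha\le1/2$, and suppose that $\eps=C\alpha^{2/k}\ln^2(1/\alpha)\le1$. If $H$ is $k$-uniform and $x\in[0,\infty)^E$ has loads at most $1$ and codegrees at most $\alpha$, then $(1-\eps)x\in\MP(H)$.
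\end{theorem}

In particular, $\chi'_f\le\Delta+O(\Delta^{1-2/k}\ln^2\Delta)$ for linear $k$-uniform hypergraphs of any order.

\subsection{A lower bound}

A \emph{Steiner system} $S(2,k,n)$ is a $k$-uniform hypergraph on $n$ vertices in which each pair lies in exactly one edge. Its \emph{code} over a field is the space of functions on the vertices that sum to zero on every edge.

\begin{theorem}\label{thm:lower}
Let $k\ge4$ and let $n$ be sufficiently large. Suppose that the code of some $S(2,k,n)$ has dimension at least $m$, where $m\le n/(8k^2)$ is a positive integer. Then there is a linear $k$-uniform hypergraph with at most $n$ vertices, $\Delta=\Theta(n)$, and
\[
\chi'_f\ge\Delta-2k+\Omega(m/\ln n).
\]
If $k$ is a prime power, this gives $\chi'_f\ge\Delta+\Omega(\ln^{k-3}\Delta)$ for infinitely many $\Delta$.
\end{theorem}

These codes are locally correctable with $k-1$ queries; see~\cite{KM}. For large $k$, the best published bounds on their dimension that we know of have the form $n^{1-(2+o(1))/k}$~\cite{AG,KW,W}. Replacing $2/k$ in Theorem~\ref{thm:main} by $c/k$ for a fixed $c>2$ would improve those bounds.

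\medskip
Section~\ref{sec:main} states two lemmas and derives Theorems~\ref{thm:local} and~\ref{thm:polytope} from them. Section~\ref{sec:tools} contains our tools. The first lemma is proved in Sections~\ref{sec:hardcore}--\ref{sec:comparison} and the second in Section~\ref{sec:halving}. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and close with open problems.

\section{Proof of the main results}\label{sec:main}

We begin with an outline. To prove Theorem~\ref{thm:polytope}, we split $V$ at random into a constant number of parts and almost cover each part with a matching. We do not construct these matchings. Instead, we take a random matching of small constant density and show that the set $Y$ which it covers is close to a binomial random set.

Stein's method reduces this to showing that a function smoothed by noise of rate $t$ hardly changes when we add to $Y$ a random edge through a given vertex. Such noise hides $j$ vertices of the edge if $t^j\gg\alpha$. Hiding all the other $k-1$ vertices leads to the error $\alpha^{1/(k-1)}$ familiar from the nibble~\cite{AKS}. We hide half of them as additions to $Y$, and the other half as deletions from the enlarged set. This requires that the enlarged set does not reveal which edge was added, which we prove by an entropy argument.

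Several ingredients have precedents. Kahn~\cite{K00} used hard-core distributions for list edge-colouring. The entropy argument is modelled on the random-order method of Radhakrishnan~\cite{R}, Cuckler and Kahn~\cite{CK}, and Luria~\cite{L}. The interpolation is a form of Barbour's approach to Stein's method~\cite{B}. Cutting a set into two halves is the source of the same factor $2$ in the bounds of Kerenidis and de Wolf~\cite{KW} for locally decodable codes.

Fix $k\ge4$ and set
\[
\beta=4^{-k},\qquad\theta=\frac{\beta}{4k},\qquad\delta=\alpha^{2/k},\qquad\Lambda=\ln(1/\alpha).
\]
For $p\in[0,1]^V$, let $S_p$ contain each vertex $v$ independently with probability $p_v$. A function $F\colon2^V\to\mathbb R$ is \emph{tame} if $0\le F(y\cup\{v\})-F(y)\le1$ for all $y$ and $v$.

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $\alpha$ be sufficiently small, let $H=(V,E)$ be $k$-uniform, and let $x\in(0,\infty)^E$ have codegrees at most $\alpha$. Let $W\subseteq V$ and $p\in[\theta,\beta]^V$ satisfy $\sigma_v:=p_v-x(v)>\delta\one_W(v)$ for all $v$. Let $w\in[0,1]^E$, and let $F,F'$ be tame functions such that
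\[
F(V(M)\cup R)\ge w(M)+F'(R)
\]
for every matching $M$ and every $R\subseteq V\sm V(M)$. Then
\[
\Exp F(S_{p+\delta\one_W})\ge w\cdot x+\Exp F'(S_{\sigma-\delta\one_W})-O\Big(\delta\Lambda^2|x|+\sum_{v\notin W}x(v)\Big).
\]
\end{lemma}

The error in this lemma does not decrease with $w$, so we apply it to one scale of weights at a time.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
By taking $C$ large, we may assume that $\alpha$ is small. As $\MP(H)$ is convex and down-closed, it suffices to find, for each $w\in[0,1]^E$, a matching of weight at least $(1-O(\delta\Lambda^2))\,w\cdot x$.

We first remove very small entries of $x$. Independently replace each $x_e<\alpha^2$ by $\alpha^2$ with probability $x_e/\alpha^2$, and by $0$ otherwise. The new loads have variance at most $\alpha^2$, and the new codegrees have variance at most $\alpha^3$. Delete each edge containing a vertex of load above $1+2\sqrt\alpha$ or a pair of codegree above $3\alpha$. Given its own new value, an edge is deleted with probability $O(\alpha)$, by Chebyshev's inequality. Finally, divide by $1+2\sqrt\alpha$. Some outcome retains a $1-O(\sqrt\alpha)$ fraction of $w\cdot x$, and $\sqrt\alpha\le\delta$. After replacing $\alpha$ by $3\alpha$ and discarding edges with $w_ex_e=0$, we may therefore assume that $w_e>0$ and $x_e\ge\alpha^3$ for all $e$.

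Let $N=\lceil5\log_2(1/\alpha)\rceil$, $\ell=\beta-(2N+1)\delta$ and $z=\ell x$. Then $z$ has loads at most $\ell$ and entries at least $\alpha^4$. A vertex is \emph{full} for $A\subseteq E$ if the edges of $A$ contribute at least $(1-\frac1{2k})\ell$ to its load in $z$. For $j\ge0$, let $A_j$ be the smallest set that contains $B_j=\{e:w_e>2^{-j}\}$ and contains all edges at each of its full vertices. Thus $\es=A_0\subseteq A_1\subseteq\cdots$, and $A_j=E$ for large $j$. Put $E_j=A_j\sm A_{j-1}$.

We can build $A_j$ from $B_j$ by repeatedly adding the missing edges at a full vertex. Each step adds mass at most $\ell/(2k)$, and there are at most $kz(A_j)/((1-\frac1{2k})\ell)$ steps. Hence $z(A_j)\le z(B_j)+\frac23z(A_j)$, and so
\begin{equation}\label{eq:scales}
\sum_{j\ge1}2^{-j}z(E_j)\le3\sum_{j\ge1}2^{-j}z(B_j)\le6\,w\cdot z.
\end{equation}

Let $V_j$ be the union of the edges in $E_j$, and let $\rho^j_v$ be the load that $E_j$ contributes to $v$. Let $j(v)$ be the least $j$ with $v\in V_j$, and put $W_j=\{v\in V_j:j<j(v)+N\}$. Define vectors $a^j$ on $V$ by
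\[
a^1\equiv\beta,\qquad a^{j+1}=a^j-\rho^j-2\delta\one_{W_j}.
\]
Each vertex lies in at most $N$ sets $W_j$, so all entries are at least $\beta-\ell-2N\delta>0$. Let $F_j(y)$ be the largest weight of a matching inside $y$ that uses only edges of $E\sm A_{j-1}$, and put $f_j=\Exp F_j(S_{a^j})$. These edges have weight at most $2^{1-j}$, so $2^{j-1}F_j$ and $2^{j-1}F_{j+1}$ are tame.

We apply Lemma~\ref{lem:sprinkle} to $(V_j,E_j)$ with the vector $z$, the weights $2^{j-1}w$, the set $W_j$, and $p=a^j-\delta\one_{W_j}$. No $v\in V_j$ is full for $A_{j-1}$, so $p_v\ge\ell/(2k)\ge\theta$. Moreover, $\sigma=a^{j+1}+\delta\one_{W_j}$. For $F$ and $F'$ we take $2^{j-1}F_j$ and $2^{j-1}F_{j+1}$, averaged over the part of $S_{a^j}$ outside $V_j$, where $a^j$ and $a^{j+1}$ agree. We obtain
\[
f_j\ge\sum_{e\in E_j}w_ez_e+f_{j+1}-O(2^{-j})\Big(\delta\Lambda^2z(E_j)+\sum_{v\in V_j\sm W_j}\rho_v^j\Big).
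\]
For every non-isolated vertex $v$,
\[
\sum_{j\ge j(v)+N}2^{-j}\rho^j_v\le2^{-j(v)}\alpha^5\le\alpha\,2^{-j(v)}\rho_v^{j(v)}.
\]
Summing over $j$ and using~\eqref{eq:scales} for both error terms gives $f_1\ge(1-O(\delta\Lambda^2))\,w\cdot z$.

Now assign the vertices independently and uniformly to $1/\beta$ parts. Each part is distributed as $S_{a^1}$. The union of heaviest matchings in the parts has expected weight $f_1/\beta$. Since $\ell/\beta=1-O(\delta\Lambda)$, this completes the proof.
\end{proof}

In Section~\ref{sec:halving}, we deduce the next lemma from Theorem~\ref{thm:polytope}.

\begin{lemma}[Halving]\label{lem:halving}
Let $C_1$ be sufficiently large in terms of $k$. Let $0<\alpha\le1/2$, and suppose that $\eps=C_1\eps(\alpha)\le1/10$. If $H$ is $k$-uniform on $n$ vertices, $d$ is $\alpha$-admissible, and $|L(e)|\ge d(e)/2$ for all $e$, then there is a partial $L$-edge-colouring such that $(\frac12+2\eps)d$ is $2\alpha$-admissible on the uncoloured edges.
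\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lists of size at least $kd(e)$ always suffice. Indeed, each vertex of $e$ lies in at most $d(e)$ edges $f$ with $d(f)\le d(e)$, including $e$ itself. So we can colour greedily in increasing order of $d$.

Let $C=10kC_1$ and $\eps=C_1\eps(\alpha)$. We use induction on $\lfloor\log_2(1/\alpha)\rfloor$. If $\eps>1/10$, the greedy bound applies. Otherwise $\alpha\le1/4$, as $C_1$ is large. Put $b=(\frac12+2\eps)\min\{k,1+C\eps(2\alpha)\}\le k$. Since $\eps(2\alpha)\le\sqrt2\,\eps(\alpha)$,
\[
(\tfrac12+\eps)+(b+\eps)\le1+\tfrac12C\eps(2\alpha)+(2k+2)\eps\le1+C\eps(\alpha).
\]
Assign the colours independently to two classes, with probabilities in the ratio $(\frac12+\eps):(b+\eps)$. We want each $L(e)$ to have at least $d(e)/2$ colours in the first class and at least $b\,d(e)$ in the second. As $d(e)\ge1/\alpha$, Chernoff's bound shows that each of these requirements fails with probability at most $\exp(-\eps^2/((2k+2)\alpha))<n^{-k}$. There are $2|E|\le n^k$ requirements, so some assignment meets them all.

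Apply Lemma~\ref{lem:halving} with the first class. The remaining edges can be coloured from the second class, either greedily or by induction.
\end{proof}

\section{Tools}\label{sec:tools}

We use two standard results.

\begin{theorem}[Freedman~\cite{F}]\label{thm:freedman}
Let $(X_i)$ be a martingale whose increments are at most $c$ in absolute value and whose conditional variances always sum to at most $s$. Then for $a>0$,
\[
\Pr\big(\max_i(X_i-X_0)\ge a\big)\le\exp\left(-\frac{a^2}{2(s+ca)}\right).
\]
\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:BF}
Let $A$ be a $0/1$ matrix with at most $t$ ones in each column. For every vector $y$ with entries in $[0,1]$, there is a $0/1$ vector $y'$ with $\|Ay-Ay'\|_\infty\le t$.
\end{theorem}

The next lemma makes precise how noise hides a small random set. We identify sets with their characteristic vectors. A \emph{$\gamma$-noise} turns $y\subseteq V$ into a random set $Z$ with independent coordinates, where the law of $Z_u$ depends only on $u$ and $y_u$, and gives probability at least $\gamma$ to both $0$ and $1$.

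\begin{lemma}\label{lem:noise}
Let $G\colon2^V\to[0,1]$, and let $g(y)=\Exp G(Z)$, where $Z$ is obtained from $y$ by a fixed $\gamma$-noise. Let $A_i$ be sets of size at most $j$, with weights $c_i\ge0$ of sum $c$. Suppose that $\sum_{i:\,u\in A_i}c_i\le a$ for every vertex $u$. Then for every $y$,
\[
\Big|\sum_ic_i\big(g(y\triangle A_i)-g(y)\big)\Big|\le\sqrt{jac\,\gamma^{-j}g(y)}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be obtained from $y$, and let $T_i(Z)$ be the likelihood ratio of the inputs $y\triangle A_i$ and $y$. Then $T_i$ depends only on the coordinates in $A_i$, has mean $1$, and lies in $[0,\gamma^{-j}]$. So the covariance of $T_i$ and $T_{i'}$ is at most $\gamma^{-j}$, and is zero if $A_i\cap A_{i'}=\es$. Hence $T=\sum_ic_i(T_i-1)$ satisfies $\Exp T^2\le jac\,\gamma^{-j}$. The sum in the statement equals $\Exp[G(Z)T]$, and $\Exp[G(Z)^2]\le g(y)$. Now apply the Cauchy--Schwarz inequality.
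\end{proof}

\section{The hard-core distribution}\label{sec:hardcore}

In Sections~\ref{sec:hardcore}--\ref{sec:comparison}, we work under the assumptions of Lemma~\ref{lem:sprinkle} and write $\rho_v=x(v)$. Obtain $\hat E$ from $E$ by adding each singleton $\{v\}$, with $x_{\{v\}}=\sigma_v$. Thus the members of $\hat E$ containing $v$ have total mass $p_v$. The letter $e$ always denotes a member of $E$. For $f\in\hat E$, put
\[
\lambda_f=\frac{x_f}{\prod_{u\in f}(1-p_u)}.
\]
Choose a matching $\hat M\subseteq\hat E$ with probability $P(\hat M)=\Xi^{-1}\prod_{f\in\hat M}\lambda_f$, where $\Xi$ is the normalizing constant. Let $M=\hat M\cap E$, let $R$ be the set of vertices covered by singletons, and let $Y=V(M)\cup R$. Since every $\sigma_v$ is positive, every subset of $V$ is a possible value of $Y$. For $y\cap f=\es$, adding $f$ to a matching gives
\begin{equation}\label{eq:add}
\Pr(Y=y\cup f,\ f\in\hat M)=\lambda_f\Pr(Y=y).
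\end{equation}
For $A\subseteq V$, let $q(A)=\Pr(Y\cap A=\es)/\prod_{u\in A}(1-p_u)$. In the same way, disjoint $f_1,\dots,f_j\in\hat E$ satisfy
\begin{equation}\label{eq:joint}
\Pr(f_1,\dots,f_j\in\hat M)=x_{f_1}\cdots x_{f_j}\,q(f_1\cup\dots\cup f_j).
\end{equation}

\begin{claim}\label{cla:q}
We have $|q(A)-1|\le4^{|A|}\alpha$ for all $A\subseteq V$.
\end{claim}

\begin{proof}
Let $\zeta=\max_A4^{-|A|}|q(A)-1|$. For $v\notin A$, splitting according to the member of $\hat M$ that covers $v$, if any, gives
\[
q(A)=(1-p_v)\,q(A\cup\{v\})+\sum_{f\ni v,\ f\cap A=\es}x_f\,q(A\cup f).
\]
The coefficients on the right have sum between $1-|A|\alpha$ and $1$. Therefore
\[
\tfrac34\,|q(A\cup\{v\})-1|\le4^{|A|}\zeta+|A|\alpha+\beta\,4^{|A|+k}\zeta\le4^{|A|}(2\zeta+\alpha).
\]
As $q(\es)=1$, it follows that $3\zeta\le2\zeta+\alpha$.
\end{proof}

Let $h_e(y)=\Pr(e\in M\mid Y=y)$, and let $K$ be a sufficiently large constant depending on $k$. We say that $e$ is \emph{exposed} in $y$ if $h_e(y)>Kx_e$. Let $b_e$ be the probability that $e\in M$ and $e$ is exposed in $Y$. The following two claims are proved in the next two sections.

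\begin{claim}\label{cla:entropy}
We have $\sum_eb_e=O(\alpha^{1/(k-1)}|x|)$.
\end{claim}

\begin{claim}\label{cla:comparison}
Every tame function $F$ satisfies
\[
\Exp F(Y)\le\Exp F(S_{p+\delta\one_W})+O(\mathcal E),\qquad\text{where }\ \mathcal E=\delta\Lambda^2|x|+\sum_{v\notin W}\rho_v.
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:sprinkle}]
By~\eqref{eq:joint} and Claim~\ref{cla:q}, we have $\Exp w(M)=w\cdot x+O(\alpha|x|)$. So Claim~\ref{cla:comparison} and the assumption on $F$ and $F'$ give
\[
\Exp F(S_{p+\delta\one_W})\ge w\cdot x+\Exp F'(R)-O(\mathcal E).
\]
For $y\subseteq V$, let $T(y)$ contain each $v\notin y$ independently with probability $\sigma_v/(1-p_v)\le1$. Given $M$, each of the sets $R$ and $T(Y)$ contains the vertices $v\notin V(M)$ independently, with probability $\sigma_v/(1-\rho_v)$. Hence they have the same law. The function $y\mapsto-\Exp F'(T(y))$ is tame, so Claim~\ref{cla:comparison} gives
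\[
\Exp F'(R)\ge\Exp F'(T(S_{p+\delta\one_W}))-O(\mathcal E).
\]
The set $T(S_{p+\delta\one_W})$ contains each $v$ independently, with probability at least $\sigma_v-\delta\one_W(v)$. As $F'$ is increasing, the lemma follows.
\end{proof}

\section{Entropy}\label{sec:entropy}

\begin{proof}[Proof of Claim~\ref{cla:entropy}]
Give the edges $e\in M$ independent uniform labels $t_e\in[0,1]$, and let $M_t=\{e\in M:t_e<t\}$. Put
\[
m_e=\Pr(e\in M)=(1+O(\alpha))x_e,\qquad u_e(t)=\Pr(e\subseteq Y\sm V(M_t)).
\]
Note that $u_e(t)\ge\Pr(e\subseteq R)>0$. The triple $(Y,M,(t_e))$ has density $P(\hat M)$, with respect to counting measure on $(Y,M)$ and Lebesgue measure on the labels.

We compare this with a second distribution on such triples. First choose $y$ from the law $\pi$ of $S_p$. Then run a random greedy process on the time interval $[0,1]$, in which each edge $e\subseteq y$ disjoint from the edges chosen so far is chosen at rate
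\[
\kappa_e(t,y)=\begin{cases}2m_e/u_e(t)&\text{if $t\le1/2$ and $e$ is exposed in $y$,}\\ m_e/u_e(t)&\text{otherwise.}\end{cases}
\]
Label each chosen edge with the time of its choice. The density of this distribution at $(Y,M,(t_e))$ is $\pi(Y)Q$, where
\[
Q=\prod_{e\in M}\kappa_e(t_e,Y)\cdot\exp\Big(-\int_0^1\sum_{e\subseteq Y\sm V(M_t)}\kappa_e(t,Y)\,dt\Big).
\]
Relative entropy is non-negative, so
\begin{equation}\label{eq:gibbs}
\Exp\ln\frac{P(\hat M)}{\pi(Y)}-\Exp\ln Q\ge0.
\end{equation}
We show that the main terms in~\eqref{eq:gibbs} cancel. Let $\Phi=\sum_v(p_v\ln p_v-\sigma_v\ln\sigma_v)$.

\medskip\noindent\emph{The first term.} By the definition of $\lambda_f$,
\[
\frac{P(\hat M)}{\pi(Y)}=\frac1{\Xi\prod_v(1-p_v)}\prod_{f\in\hat M}\frac{x_f}{\prod_{v\in f}p_v}.
\]
For $s\in[0,1]$, consider the model with the same $p$ and with masses $sx_e$ and $p_v-s\rho_v$ on the edges and singletons. Denote its quantities by $\Xi_s$ and $q_s$. Then $\Xi_0\prod_v(1-p_v)=1$. The proof of Claim~\ref{cla:q} applies to $q_s$, so
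\[
\frac{d}{ds}\ln\Xi_s=\sum_ex_eq_s(e)-\sum_v\rho_vq_s(\{v\})=-(k-1)|x|+O(\alpha|x|).
\]
Moreover, $\Pr(v\in V(M))=(1+O(\alpha))\rho_v$ and $\Pr(v\in R)=(1+O(\alpha))\sigma_v$. Since $|\ln p_v|=O(1)$ and $0\le\sigma_v\ln(p_v/\sigma_v)\le\rho_v$, we obtain
\begin{equation}\label{eq:first}
\Exp\ln\frac{P(\hat M)}{\pi(Y)}=\sum_em_e\ln x_e-\Phi+(k-1)|x|+O(\alpha|x|).
\end{equation}

\medskip\noindent\emph{The second term.} Inclusion--exclusion and Claim~\ref{cla:q} give $\Pr(e\subseteq Y)=\prod_{v\in e}p_v+O(\alpha)\ge\theta^k/2$. For $t\le1/2$ we have $u_e(t)\ge2^{-k}\Pr(e\subseteq Y)$, and hence $m_e/u_e(t)=O(x_e)$. Also $b_e\ge Kx_e\Pr(e\text{ is exposed in }Y)$. Thus doubling the rate of $e$ increases the expected integral in $Q$ by $O(b_e/K)$, with a constant independent of $K$. It increases the expected logarithm of the product in $Q$ by $\frac12b_e\ln2$. For $K$ large, it follows that
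\begin{equation}\label{eq:Q}
-\Exp\ln Q\le\sum_em_e\Big(1-\ln m_e+\int_0^1\ln u_e(t)\,dt\Big)-\frac14\sum_eb_e.
\end{equation}

Let $a_v(t)=p_v-t\rho_v\ge\theta(1-t)$. If $e\subseteq Y\sm V(M_t)$, then the members of $\hat M\sm M_t$ partition $e$ into blocks. We sum~\eqref{eq:joint} over all such partitions and all choices of the covering members. A block $\{v\}$ contributes a factor of at most $\sigma_v+(1-t)\rho_v=a_v(t)$. A larger block $A$ contributes at most
\[
(1-t)\alpha\le\theta^{-k}\alpha(1-t)^{1-|A|}\prod_{v\in A}a_v(t).
\]
Therefore
\[
u_e(t)\le\big(1+O(\alpha(1-t)^{1-k})\big)\prod_{v\in e}a_v(t).
\]
The logarithm of the first factor has integral $O(\alpha^{1/(k-1)})$, because $\int_0^\infty\ln(1+s^{1-k})\,ds$ is finite. Furthermore, $\int_0^1\ln a_v(t)\,dt=O(1)$ and
\[
\rho_v\int_0^1\ln a_v(t)\,dt=p_v\ln p_v-\sigma_v\ln\sigma_v-\rho_v.
\]
Substituting into~\eqref{eq:Q} and using $\sum_v\rho_v=k|x|$, we find that
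\[
-\Exp\ln Q\le-\sum_em_e\ln x_e+\Phi-(k-1)|x|+O(\alpha^{1/(k-1)}|x|)-\frac14\sum_eb_e.
\]
Together with~\eqref{eq:gibbs} and~\eqref{eq:first}, this proves the claim.
\end{proof}

\section{Proof of Claim~\ref{cla:comparison}}\label{sec:comparison}

We interpolate between $Y$ and a binomial random set. Along the way we sprinkle a few extra vertices of $W$, and the resulting gain in $F$ pays for most of the errors.

\subsection{Interpolation}

For $0<t\le1$, let
\[
\eta(t)=\Lambda^{-1}\min\{1,\delta/t\},\qquad s(t)=\int_0^t\eta.
\]
As $\alpha$ is small, we have $s(t)\le t/2$ and $s(1)=\delta(1+\ln(1/\delta))/\Lambda\le\delta$. Given $Y$, let $Z_t$ contain each vertex $u$ independently with probability
\[
(1-t)Y_u+tp_u+s(t)\one_W(u).
\]
This is a $\theta t$-noise. We have $Z_0=Y$, and $\Exp F(Z_1)\le\Exp F(S_{p+\delta\one_W})$ because $F$ is increasing. Define
\[
g_{v,t}(y)=\Exp\big[F(Z_t\cup\{v\})-F(Z_t\sm\{v\})\mid Y=y\big].
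\]
This function takes values in $[0,1]$ and does not depend on $y_v$. Put $\bar g_v(t)=\Exp g_{v,t}(Y)$ and $I_v(t)=\Exp[(Y_v-p_v)g_{v,t}(Y)]$. Differentiating $\Exp F(Z_t)$ shows that
\begin{equation}\label{eq:interpolation}
\Exp F(Y)-\Exp F(Z_1)=\int_0^1\sum_v\big(I_v(t)-\eta(t)\one_W(v)\,\bar g_v(t)\big)\,dt.
\end{equation}

\subsection{Meeting in the middle}

Fix $v$ and $t$. Write $g=g_{v,t}$, $\bar g=\bar g_v(t)$ and $b_v=\sum_{e\ni v}b_e$. We show that
\begin{equation}\label{eq:I}
|I_v(t)|=O\Big(\min\big\{\rho_v,\sqrt{\alpha t^{-k/2}\rho_v\bar g}\big\}+\min\big\{b_v,\sqrt{\alpha t^{1-k}b_v\bar g}\big\}\Big).
\end{equation}
Write $Y_v-p_v=(1-p_v)Y_v-p_v(1-Y_v)$, and apply~\eqref{eq:add} to every $f\in\hat E$ containing $v$. As $g$ does not depend on $y_v$, this gives
\[
I_v(t)=\Exp[(1-Y_v)\,\xi\,g(Y)]+(1-p_v)D,
\]
where
\begin{align*}
\xi&=\sum_{e\ni v}x_e\Big(\prod_{u\in e\sm\{v\}}\frac{1-Y_u}{1-p_u}-1\Big),\\
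D&=\sum_{e\ni v}\ \sum_{y\cap e=\es}\lambda_e\Pr(Y=y)\big(g(y\cup e)-g(y)\big).
\end{align*}

In the expansion of $\Exp\xi^2$, two edges $e,e'$ with $e\cap e'=\{v\}$ contribute $O(\alpha x_ex_{e'})$, by Claim~\ref{cla:q}. The other pairs contribute $O(\alpha\rho_v)$ in total, by the codegree bound. So $\Exp\xi^2=O(\alpha\rho_v)$. The term involving $\xi$ is therefore $O(\sqrt{\alpha\rho_v\bar g})$, and it is trivially $O(\rho_v)$.

Next, write $D=D_0+D_1$, where $D_1$ consists of the terms for which $e$ is exposed in $y\cup e$. Trivially $|D_0|=O(\rho_v)$, and $|D_1|\le b_v$ by~\eqref{eq:add}.

To bound $D_0$, partition each $e\sm\{v\}$ into sets $A_e$ and $B_e$ of size at most $k/2$. Let $y'=y\cup e$. The sets $y\cup A_e$ and $y'\sm B_e$ differ only at $v$, so
\[
g(y')-g(y)=\big[g(y\cup A_e)-g(y)\big]-\big[g(y'\sm B_e)-g(y')\big].
\]
For the first brackets, fix $y$ and apply Lemma~\ref{lem:noise} to the sets $A_e$ that occur, with weights $\lambda_e=O(x_e)$. For the second brackets, note that~\eqref{eq:add} gives $\lambda_e\Pr(Y=y)=h_e(y')\Pr(Y=y')$. Now fix $y'$ and apply Lemma~\ref{lem:noise} to the sets $B_e$ that occur, with weights $h_e(y')$. These edges are not exposed in $y'$, so $h_e(y')\le Kx_e$. In both applications, we have $c=O(\rho_v)$ and may take $a=O(\alpha)$. Averaging over $y$ and $y'$, respectively, and using Jensen's inequality gives
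\[
|D_0|=O\big(\sqrt{\alpha t^{-k/2}\rho_v\bar g}\big).
\]

To bound $D_1$, fix $y$ and apply Lemma~\ref{lem:noise} to the whole sets $e\sm\{v\}$ that occur, with weights $\lambda_e$. Their total weight $c(y)$ satisfies $\Exp c(Y)=b_v$, by~\eqref{eq:add}. The Cauchy--Schwarz inequality gives
\[
|D_1|=O\Big(\Exp\sqrt{\alpha t^{1-k}c(Y)g(Y)}\Big)=O\big(\sqrt{\alpha t^{1-k}b_v\bar g}\big).
\]
This proves~\eqref{eq:I}.

\subsection{Integration}

Since $b_v=O(\rho_v)$, a vertex $v\notin W$ contributes $O(\rho_v)$ to~\eqref{eq:interpolation}. For $v\in W$, we apply the inequality $C\sqrt{X\bar g}\le\frac12\eta\bar g+C^2X/(2\eta)$ to both square roots in~\eqref{eq:I}. This gives
\[
I_v(t)-\eta(t)\bar g_v(t)\le O\Big(\rho_v\min\Big\{1,\frac{\alpha t^{-k/2}}{\eta(t)}\Big\}+b_v\min\Big\{1,\frac{\alpha t^{1-k}}{\eta(t)}\Big\}\Big).
\]
Recall that $\alpha=\delta^{k/2}$ and $k\ge4$. For $t\ge\delta$, the first fraction equals $\Lambda(\delta/t)^{k/2-1}\le\Lambda\delta/t$. So the first minimum has integral $O(\delta\Lambda^2)$, and these terms contribute $O(\delta\Lambda^2|x|)$ in total.

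As $\eta\ge\delta/\Lambda$, the second minimum has integral $O((\alpha\Lambda/\delta)^{1/(k-1)})$. By Claim~\ref{cla:entropy} and the identity $\alpha^2=\delta^k$, these terms contribute
\[
O\big((\alpha^2\Lambda/\delta)^{1/(k-1)}|x|\big)=O(\delta\Lambda|x|).
\]
Hence~\eqref{eq:interpolation} is at most $O(\mathcal E)$, which proves Claim~\ref{cla:comparison}. \qed

\section{Halving}\label{sec:halving}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
As $C_1$ is large and $\eps\le1/10$, the number $\alpha$ is small. Note that $1/d(e)\le\alpha\le\eps$. Shorten each list to exactly $\lfloor d(e)/2\rfloor$ colours, and process the colours one at a time. At any moment, let $i_e$ be the number of colours of $L(e)$ processed so far. Put $x_e=0$ if $e$ is coloured, and otherwise put
\[
x_e=\frac1{(1+\eps)d(e)-i_e}\le\frac2{d(e)}.
\]
Initially, all loads are at most $1/(1+\eps)\le1-0.9\eps$. We stop if some load exceeds $1-\eps/2$.

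Until then, $x/(1-\eps/2)$ has loads at most $1$ and codegrees at most $3\alpha$. So $x\in\MP(H)$ by Theorem~\ref{thm:polytope}, as $C_1$ is large. To process a colour $c$, choose a random matching containing each edge $e$ with probability $x_e$. Give colour $c$ to those of its edges that have $c$ in their list.

If $c\in L(e)$, then $x_e$ becomes $0$ with probability $x_e$, and otherwise becomes $x_e/(1-x_e)$. Hence each load $x(v)$ is a martingale. Its increment is $\Exp U-U$, where the expectation is conditional on the past. Here $U=x_e/(1-x_e)\le3/d(e)$ if an edge $e\ni v$ receives $c$, and $U=0$ if there is no such edge. So the increments are at most $3\alpha$ in absolute value, and the conditional variances sum to at most
\[
\sum_{e\ni v}\frac{d(e)}2\cdot\frac2{d(e)}\cdot\frac9{d(e)^2}\le9\alpha.
\]
By Theorem~\ref{thm:freedman}, the probability that $x(v)$ ever exceeds its initial value by $0.4\eps$ is at most $\exp(-\eps^2/(120\alpha))<1/n$. Thus, with positive probability, we process every colour and all final loads are at most $1$.

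At the end, each uncoloured edge satisfies $1/x_e\le(\frac12+\eps)d(e)+1\le(\frac12+2\eps)d(e)$. This gives the first condition for $2\alpha$-admissibility. The second holds because $\frac12+2\eps\ge\frac12$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The argument uses the covering radius of the dual code, which also underlies the bounds in~\cite{AG,IS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $V$ be the vertex set of the Steiner system. The \emph{syndrome} of $X\subseteq V$ is the linear functional $\varphi\mapsto\sum_{v\in X}\varphi(v)$ on the code. Choose a set $I$ of $m$ vertices with linearly independent syndromes. The $2^m$ sets $V\sm X$ with $X\subseteq I$ have distinct syndromes, while at most $(n+1)^j$ sets have size at most $j$. So one of these $2^m$ sets, say $U$, shares its syndrome with no set of size less than $s=m/\log_2(n+1)$. Edges have syndrome zero. Therefore every matching inside $U$ leaves at least $s$ vertices of $U$ uncovered.

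Let $A$ be the vertex--edge incidence matrix of the hypergraph induced on $U$, and let $r=(n-1)/(k-1)$. Each vertex of $U$ has lost at most $m$ of its $r$ edges. Hence $AA^{\mathsf T}=J+r\,\mathrm{Id}-B$, where $J$ is the all-ones matrix and $B$ is non-negative with row sums at most $km\le r/4$. The vector $z=\sum_{i\ge0}r^{-i-1}B^i\one$ has entries in $[1/r,2/r]$ and satisfies $(r\,\mathrm{Id}-B)z=\one$. Thus
\[
x=\frac{A^{\mathsf T}z}{1+\sum_vz_v}
\]
has all loads equal to $1$, and its entries are positive and $O(1/n)$.

Let $D=1/\max_ex_e$. Then $D=\Omega(n)$ and $D\le r$. Applying Theorem~\ref{thm:BF} to $Dx$ gives a subhypergraph on $U$ with all degrees in $[D-k,D+k]$. It has at least $(D-k)|U|/k$ edges, and its matchings have at most $(|U|-s)/k$ edges. Hence
\[
\chi'_f\ge(D-k)(1+s/n)\ge\Delta-2k+\Omega(s).
\]

If $k$ is a prime power, take the lines of the affine space $\mathbb F_k^{\,a}$, so that $n=k^a$. Since $\sum_{t\in\mathbb F_k}t^i=0$ for $0\le i\le k-2$, every polynomial of degree at most $k-2$ lies in the code. We may therefore take $m=\binom{a+k-2}{k-2}=\Theta(\ln^{k-2}n)$.
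\end{proof}

\section{Open problems}

We do not know whether the term $\sqrt{\Delta\ln n}$ can be removed from Theorem~\ref{thm:main}. Our matchings are not produced by a local procedure, so we have no way to replace the union bound in Lemma~\ref{lem:halving} by the Lov\'asz Local Lemma.

For a fixed relative error $\eps$, no dependence on $n$ is needed, even with local list sizes. Let $H$ be linear, let $d$ be $(1/D)$-admissible, and let $|L(e)|\ge(1+\eps)d(e)$. Give each pair $(e,c)$ with $c\in L(e)$ the value $D/d(e)$, and round these values by Theorem~\ref{thm:BF}. This yields sublists of size at least $(1+\eps)D-k-1$ in which each colour occurs at most $D+k+1$ times at each vertex. For $D$ large in terms of $\eps$ and $k$, such lists admit a colouring, by~\cite[Theorem~7]{BDLP} with constant weights. Thus, for lists, the relation between minimum and maximum degree assumed in~\cite{BDLP} can be replaced by a constant lower bound on the minimum degree.

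Our proof treats one colour at a time, so it does not apply to correspondence colouring. It would be interesting to have Theorem~\ref{thm:local} in that setting.

Finally, Theorems~\ref{thm:main} and~\ref{thm:lower} remain far apart. Is $\chi'_\ell\le\Delta+\Delta^{o(1)}$ for linear $k$-uniform hypergraphs, for every fixed $k$? By Theorem~\ref{thm:lower}, this would imply that the code of every $S(2,k,n)$ has dimension $n^{o(1)}$.

\end{document}
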